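\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\DGInj}{DGInj}
\DeclareMathOperator{\DGProj}{DGProj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\mathsf D^{\mathrm b}_{\mathrm f}}
\newcommand{\Df}{\mathsf D_{\mathrm f}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\DD}{\mathbb D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
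\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Grothendieck duality for unbounded twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the compact generation and the Grothendieck duality predicted by Genovese for unbounded twisted complexes. For a noetherian nonpositive dg-algebra $R$, possibly noncommutative and unbounded, Hochschild cohomology gives a canonical quasi-functor from twisted complexes of derived injectives to twisted complexes of derived projectives. Under a finiteness condition on the diagonal bimodule of $H^0(R)$, it is a quasi-equivalence if and only if $R$ has a rigid dualizing bimodule, if and only if $H^0(R)$ has a rigid dualizing complex. In particular, duality holds whenever $H^0(R)$ is a finitely generated commutative ring. An example shows that an arbitrary dualizing complex over $H^0(R)$ is not enough.
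\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

If $A$ is a noetherian ring with a dualizing complex, a theorem of Iyengar and Krause \cite{IK} expresses \emph{Grothendieck duality} as an equivalence
\begin{equation}\label{eq:IK}
\mathsf K(\operatorname{Proj}(A))\cong \mathsf K(\operatorname{Inj}(A)).
\end{equation}
It rests on the compact generation of the two sides \cite{Jor,Kra,Nee}. On compact objects it is the usual duality between bounded complexes of finitely generated left and right modules.

Now let $R$ be a dg-algebra concentrated in nonpositive degrees. Building on \cite{GLV}, Genovese \cite{Gen} defined replacements for the two sides of \eqref{eq:IK}: the dg-categories of \emph{unbounded twisted complexes} of derived projectives and of derived injectives. He predicted that, under suitable hypotheses, they are compactly generated and there is a quasi-equivalence
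\begin{equation}\label{eq:goal}
\Tw(\DGProj(R))\cong\Tw(\DGInj(R)).
\end{equation}

We shall see that \eqref{eq:goal} holds once $R$ is noetherian and has a dualizing bimodule. The real problem is to produce such a bimodule. Its existence was known in three situations:
\begin{itemize}
\item $R$ is commutative and $H^0(R)$ has a dualizing complex \cite[\S4]{DAG};
\item $R$ is finite over a central commutative ring with a dualizing complex \cite{FIJ};
\item $R$ has an additional connected grading, with suitable finiteness, and $H^0(R)$ has a balanced dualizing complex \cite{BSS}.
\end{itemize}
The last result, due to Brown, Soto Levins and Sridhar, is the closest to ours. These constructions use either commutativity or local cohomology at an augmentation ideal. In general neither is available, even if $H^0(R)$ is commutative: the bimodules $H^i(R)$ need not be central, and $R$ need not be an algebra over $H^0(R)$.

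Our aim is to prove \eqref{eq:goal} for noetherian dg-algebras under hypotheses on $H^0(R)$ alone. We first construct the duality functor, with no choices, from the \emph{Hochschild pairing}
\[
B_R(X,Y)=\RHom_{R^e}(R,X\otimes Y)
\]
of a left module $X$ with a right module $Y$. We then test its invertibility on derived injectives, where $R$ and $H^0(R)$ can be compared. The dualizing bimodule is obtained at the end, and it is \emph{rigid} in the sense of Van den Bergh \cite{VdB}. For commutative algebras, the link between this pairing and duality appears in the reduction formulas of \cite{AILN} and in the self-duality of ind-coherent sheaves \cite{Gai}.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we show how functors are detected on derived injectives. Compact generation is proved in \S\ref{sec:compact}; on the injective side we treat general locally noetherian t-structures, including those of derived schemes. In \S\ref{sec:pairing} we construct the duality functor and relate it to rigidity. The main step is in \S\ref{sec:duality}: duality ascends along finite morphisms, and descends along $R\to H^0(R)$. Appendix \ref{app} contains a counterexample.

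Below, the base ring $\bk$ is commutative noetherian of finite global dimension, for instance a field or $\mathbb Z$. We call $R$ \emph{noetherian} if $H^0(R)$ is noetherian and each $H^i(R)$ is finitely generated over it, on both sides.

\begin{theorem*}[see Theorems \ref{thm:compact} and \ref{thm:main}, Corollary \ref{cor:finite} and Proposition \ref{prop:counter}]
Let $R$ be a noetherian nonpositive dg-algebra and let $A=H^0(R)$. Then $\Tw(\DGInj(R))$ and $\Tw(\DGProj(R))$ are compactly generated, and there is a canonical quasi-functor
\[
\Phi_R\colon\Tw(\DGInj(R))\to\Tw(\DGProj(R)).
\]
Assume that $A$ is pseudo-coherent over $A^e$, as happens if $\bk$ is a field and $A^e$ is noetherian. Then the following are equivalent:
\begin{enumerate}
\item $\Phi_R$ is a quasi-equivalence;
\item $R$ has a rigid dualizing bimodule;
\item $A$ has a rigid dualizing complex.
\end{enumerate}
All three hold, with no further assumption, if $A$ is finite on both sides over a commutative $\bk$-algebra essentially of finite type. On the other hand, there is a noetherian $R$, with $A$ a division ring, for which no equivalence \eqref{eq:goal} exists.
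\end{theorem*}

The equivalence of (1) and (2) does not need pseudo-coherence. We do not know whether the comparison with (3) does.

The compact generation statement adapts the arguments of \cite{Jor,Kra,Nee} and has several relatives. The categories which it produces are the ind-coherent modules of \cite{Gai} and \cite[Appendix C]{SAG}, and the pro-coherent modules of \cite{Nui}. Graded-injective and graded-projective dg-modules are treated in \cite{PS1,PS2}. For the sphere spectrum, Nikolaus and P\"utzst\"uck \cite{NP} obtain an analogue of \eqref{eq:goal} from Anderson duality.

\section{Preliminaries on dg-algebras}\label{sec:prelim}

We fix a commutative noetherian ring $\bk$ of finite global dimension $d$. Tensor products are derived, and are over $\bk$ unless indicated. Dg-algebras are nonpositive and are replaced by cofibrant models when necessary. We put $R^e=R\otimes R^\op$.

A \emph{functor} between dg-categories is a quasi-functor, and natural isomorphisms are isomorphisms of quasi-functors \cite{Toe}. In particular, an action of a dg-algebra on an object is inherited by the value of a functor at that object. Modules over large dg-categories are formed in a larger universe.

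\subsection{Basics}
Let $R$ be a dg-algebra and $A=H^0(R)$. We write $\D(R)$ for the derived dg-category of left modules. The heart of its standard t-structure consists of the $A$-modules. For $0\neq X\in\D^+(R)$, the lowest nonzero cohomologies of $X$ and $\RHom_R(A,X)$ agree, so
\begin{equation}\label{eq:inf}
\inf\RHom_R(A,X)=\inf X .
\end{equation}

A module $M$ is \emph{pseudo-coherent} if it has a bounded above semi-free resolution with finitely many generators in each degree. A functor on $\D^+(R)$ is \emph{continuous} if it preserves filtered homotopy colimits of uniformly bounded below diagrams. If $M$ is pseudo-coherent, then $\RHom_R(M,-)$ is continuous, and
\begin{equation}\label{eq:eval}
\RHom_R(M,X)\otimes V\xrightarrow{\ \sim\ }\RHom_R(M,X\otimes V)
\end{equation}
for $X\in\D^+(R)$ and $V\in\D^+(\bk)$. Indeed, since $d<\infty$, only finitely many generators of $M$ affect a given cohomological degree.

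We call $R$ \emph{left noetherian} if $A$ is left noetherian and each $H^i(R)$ is a finitely generated left $A$-module. In that case $\Df(R)$ denotes the modules whose cohomology is finitely generated in each degree. All objects of $\Df^-(R)$ are then pseudo-coherent.

\subsection{Functors and derived injectives}
Let $\cA$ be a pretriangulated dg-category with a t-structure. An object $J$ is \emph{derived injective} if $H^0(J)$ is injective in the heart and
\[
H^0\cA(X,J)\xrightarrow{\ \sim\ }\Hom(H^0(X),H^0(J))\qquad\text{for all }X.
\]
Such objects lie in $\cA^{\geq0}$ and span a dg-category $\DGInj(\cA)$. We say that $\cA$ has \emph{enough derived injectives} if the heart has enough injectives and each of them is of the form $H^0(J)$. Then $H^0(\DGInj(\cA))$ is equivalent to the category of injectives of the heart. Moreover, embedding $H^0(X)$ in an injective gives, for every $X\in\cA^{\geq0}$, a triangle
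\begin{equation}\label{eq:cosyz}
X\to J\to X',\qquad J\in\DGInj(\cA),\quad X'\in\cA^{\geq0}.
\end{equation}

By \cite{Sha}, $\D(R)$ has enough derived injectives, and they are closed under coproducts if and only if $R$ is left noetherian. We denote them by $\DGInj(R)$. The \emph{derived projectives} $\DGProj(R)$ are the summands of coproducts of copies of $R$. The functor $H^0$ identifies $H^0(\DGProj(R))$ with the projective $A$-modules.

A functor $F\colon\cA^+\to\D(\bk)$ is \emph{left bounded} if $F(\cA^{\geq0})\subseteq\D^{\geq c}$ for some $c$.

\begin{lemma}\label{lem:test}
Let $\cA$ have enough derived injectives.
\begin{enumerate}
\item If $F$ is left bounded and $F(J)\in\D^{\geq n}$ for all derived injectives $J$, then $F(\cA^{\geq0})\subseteq\D^{\geq n}$. Hence a morphism of left bounded functors is invertible if it is so on derived injectives.
\item A morphism of left bounded continuous functors on $\D^+(R)$ is invertible if it is so on finitely generated $A$-modules.
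\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F(\cA^{\geq0})\subseteq\D^{\geq c}$ with $c<n$, then \eqref{eq:cosyz} shows that $c$ can be replaced by $c+1$. For the last claim, apply this to the cone, for every $n$.

(2) The cone $F$ vanishes on all $A$-modules by continuity, hence on bounded objects. Thus $F(X)\cong F(\tau_{\geq n}X)\in\D^{\geq n+c}$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:corep}
Let $R$ be left noetherian and let $F\colon\D^+(R)\to\D(\bk)$ be left bounded. Suppose that there are finitely generated $A$-modules $N_n$, almost all zero, with
\[
H^nF(J)\cong\Hom_A(N_n,H^0(J))
\]
naturally in $J\in H^0(\DGInj(R))$. Then $F\cong\RHom_R(X,-)$ for some $X\in\Db(R)$.
\end{lemma}
\begin{proof}
We use induction on the number of nonzero $N_n$. If there are none, $F=0$ by Lemma \ref{lem:test}. Otherwise, shift so that the first is $N=N_0$. Then $F(\D^{\geq0})\subseteq\D^{\geq0}$ by the same lemma.

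Choose triangles $N\to J^0\to C$ and $C\to J^1\to C'$ as in \eqref{eq:cosyz}. The inclusion $\iota\colon N\to H^0(J^0)$ is an element of $H^0F(J^0)$ whose image in $H^0F(J^1)$ is zero. Since $H^{-1}F(C')=0$, its image in $H^0F(C)$ is already zero. So $\iota$ lifts to $H^0F(N)$, and the Yoneda lemma gives a morphism
\[
\theta\colon\RHom_R(N,-)\to F .
\]
Let $J$ be derived injective. Any $f\colon N\to H^0(J)$ is of the form $H^0(g)\iota$ for some $g\colon J^0\to J$. By naturality, $H^0(\theta_J)$ sends $f$ to $f$, so it is bijective. Also, $\RHom_R(N,J)$ is concentrated in degree $0$. Hence the cone of $\theta$ satisfies the hypothesis with $N_0$ replaced by $0$. It is corepresented by an object of $\Db(R)$ by induction. So is $F$, because the Yoneda embedding is exact and fully faithful.
\end{proof}

\subsection{Dualizing bimodules}
\begin{definition}\label{def:dualizing}
Let $R$ be left noetherian and $S$ right noetherian. An object $D\in\D^+(R\otimes S^\op)$ is a \emph{dualizing bimodule} if:
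\begin{enumerate}
\item each $H^i(D)$ is finitely generated on both sides;
\item there is an $e$ with $\RHom_R(M,D)\in\D^{\leq e}$ for all finitely generated $H^0(R)$-modules $M$, and likewise over $S^\op$;
\item the morphisms $R\to\RHom_{S^\op}(D,D)$ and $S\to\RHom_R(D,D)$ are invertible.
\end{enumerate}
\end{definition}
For ordinary algebras this is the notion of a dualizing complex.

\begin{lemma}\label{lem:bidual}
If $D$ satisfies \textup{(1)} and \textup{(2)}, then $\RHom_R(-,D)$ and $\RHom_{S^\op}(-,D)$ restrict to an adjoint pair between $\Db(R)^\op$ and $\Db(S^\op)$. This pair is an equivalence if and only if \textup{(3)} holds.
\end{lemma}
\begin{proof}
Let $D\in\D^{\geq a}$. By pseudo-coherence and (1), both functors send $\Df^{\leq0}$ to $\Df^{\geq a}$. By (2), they preserve $\Db$. Writing $Y=\hocolim_m\tau_{\leq m}Y$, we also see that they send $\Df^{\geq0}$ to $\D^{\leq e+1}$.

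Let $C(M)$ be the cone of the biduality morphism of $M\in\Df^-(R)$. These bounds give a constant $c$ with $C(\Df^{\leq-n})\subseteq\D^{\leq c-n}$ for all $n$. If $C(R)=0$, approximating $M$ by finite semi-free modules shows that $C(M)=0$. Conversely, if $C$ vanishes on $\Db(R)$, then $C(R)\cong C(\tau_{\leq-n}R)$ for all $n$, so $C(R)=0$. The vanishing of $C(R)$ is the first half of (3). The other half is symmetric.
\end{proof}

\section{Compact generation of twisted complexes}\label{sec:compact}

\subsection{Basics}
Let $\bA$ be a cohomologically nonpositive dg-category such that $H^*(\bA)$ has small coproducts. By the constructions of \cite[\S\S1.4, 1.6, 2.4]{Gen}, we may assume that $\bA$ is strictly nonpositive with strict coproducts, without changing $\Tw(\bA)$ up to quasi-equivalence.

An object of $\Tw(\bA)$ is a sequence $(X^i)_{i\in\mathbb Z}$ in $\bA$ with morphisms $x_i^j\colon X^i\to X^j$ of degree $i-j+1$, satisfying $(-1)^jdx_i^j+\sum_l x_l^jx_i^l=0$. A morphism of degree $p$ is any family $f_i^j\colon X^i\to Y^j$ of degree $i-j+p$; in particular $f_i^j=0$ for $j<i+p$. Composition is matrix multiplication, and
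\[
(df)_i^j=(-1)^jdf_i^j+\sum_l\bigl(y_l^jf_i^l-(-1)^pf_l^jx_i^l\bigr).
\]
The dg-category $\Tw(\bA)$ is pretriangulated and has termwise coproducts \cite[\S2.5]{Gen}. We write $X_{\geq m}$ and $X_{\leq m}$ for the brutal truncations. The classes $[x_i^{i+1}]$ make the $X^i$ into an ordinary complex $w(X)$ over $H^0(\bA)$, the \emph{weight complex} (cf.\ \cite{Bon}).

\begin{lemma}\label{lem:conservative}
If $w(X)$ is contractible, then $X\cong0$ in $H^0(\Tw(\bA))$.
\end{lemma}
\begin{proof}
Lift a contraction to degree $0$ morphisms $h_i^{i-1}$. We can then choose $h_i^i$ of degree $-1$ such that
\[
(-1)^idh_i^i+x_{i-1}^ih_i^{i-1}+h_{i+1}^ix_i^{i+1}=1.
\]
These components define an endomorphism $h$ of $X$ of degree $-1$. The closed endomorphism $t=1-dh$ has $t_i^j=0$ for $j\leq i$. So $g=\sum_{r\geq0}t^r$ is a finite sum in each component, and is a closed inverse of $dh$. Hence $1=d(gh)$.
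\end{proof}

For $G\in\Tw^+(\bA)$, let $G^\vee$ be the left $\bA$-module $\Tw(\bA)(G,-)|_{\bA}$. As $G$ is bounded below and $\bA$ is nonpositive, its underlying graded module is $\bigoplus_i\bA(G^i,-)[i]$. The submodules $(G_{\leq m})^\vee$ show that it is semi-free. By the Yoneda lemma, $G\mapsto G^\vee$ is a contravariant fully faithful dg-functor, and every dg-module with such an underlying graded module arises in this way. This is the totalization of \cite{GLV}.

\begin{lemma}\label{lem:resolve}
Let $N_0,N_1,\dots$ be left $\bA$-modules with cohomology in nonpositive degrees, fitting in triangles $N_{n+1}\to\bA(G^n,-)\to N_n$. Then $N_0$ is quasi-isomorphic to $G^\vee$ for some $G\in\Tw^+(\bA)$.
\end{lemma}
\begin{proof}
Start with $F_0=0$. Suppose that we have $F_n\to N_0$ with cone $N_n[n]$, where $F_n$ has underlying graded module $\bigoplus_{0\leq i<n}\bA(G^i,-)[i]$. Represent $\bA(G^n,-)[n]\to N_n[n]$ by a cocycle of this cone, and attach a cell along it. We obtain $F_{n+1}\to N_0$ with cone $N_{n+1}[n+1]$. The union of the $F_n$ maps quasi-isomorphically to $N_0$.
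\end{proof}

\begin{lemma}\label{lem:homs}
Let $G\in\Tw^+(\bA)$, and suppose that the cohomology of $G^\vee$ is a single functor $g\colon H^0(\bA)\to\operatorname{Mod}(\bk)$ in degree $0$. Then
\[
H^n\Tw(\bA)(G,X)\cong H^n\bigl(g(w(X))\bigr),
\]
naturally for closed degree $0$ morphisms in $X\in\Tw(\bA)$.
\end{lemma}
\begin{proof}
Filter $T=\Tw(\bA)(G,X)$ by $F^m=\Tw(\bA)(G,X_{\geq m})$. The cohomology of $F^m/F^{m+1}$ is $g(X^m)$, placed in degree $m$. Since $F^m$ is the limit of the surjective tower $(F^m/F^{m'})_{m'}$, its cohomology lies in degrees $\geq m$. If $G^i=0$ for $i<a$, then $T/F^m$ vanishes in degrees $\geq m-a$. Therefore $H^n(T)\cong H^n(F^m/F^{m'})$ for $m\ll n\ll m'$. The first page of the spectral sequence of this finite filtration has a single row, which is the part of $g(w(X))$ in degrees $[m,m')$.
\end{proof}

\subsection{A criterion}
For a small dg-category $\cC$, let $\Ind(\cC)$ be the derived dg-category of right $\cC$-modules.

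\begin{proposition}\label{prop:criterion}
Let $\cC$ be a small pretriangulated dg-category with a bounded t-structure. Let $E$ be a contravariant fully faithful functor from $\cC$ to the derived dg-category of left $\bA$-modules. Assume that:
\begin{enumerate}
\item every $E(C)$ is isomorphic to $G^\vee$ for some $G\in\Tw^+(\bA)$;
\item for $C$ in the heart, $E(C)$ has cohomology only in degree $0$, and $H^0E(C)$ preserves coproducts;
\item a complex over $H^0(\bA)$ is contractible if all the functors $H^0E(C)$ in \textup{(2)} make it acyclic.
\end{enumerate}
Then $\Tw(\bA)\cong\Ind(\cC)$, and the compact objects correspond to $\cC$.
\end{proposition}
\begin{proof}
By (1), there is a fully faithful functor $\rho\colon\cC\to\Tw^+(\bA)$ with $\rho(C)^\vee\cong E(C)$. For $C$ in the heart, $\rho(C)$ is compact by (2) and Lemma \ref{lem:homs}, because $w$ preserves coproducts. Hence all $\rho(C)$ are compact. They generate by (3) and Lemmas \ref{lem:homs} and \ref{lem:conservative}. By \cite[\S4]{Kel}, the functor $X\mapsto\Tw(\bA)(\rho(-),X)$ is a quasi-equivalence onto $\Ind(\cC)$. Finally, a triangulated category with a bounded t-structure is idempotent complete \cite{LC}, so there are no further compact objects.
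\end{proof}

\subsection{Derived injectives and derived projectives}
\begin{theorem}\label{thm:compact}
\leavevmode
\begin{enumerate}
\item Let $\cA$ be a pretriangulated dg-category with a t-structure whose heart is a locally noetherian Grothendieck category. Assume that $\cA$ has enough derived injectives, and that their coproducts exist in $H^0(\cA)$ and are derived injective. Let $\cC\subseteq\cA$ consist of the bounded objects with noetherian cohomology. Then $\Tw(\DGInj(\cA))\cong\Ind(\cC)$. In particular, for $R$ left noetherian,
\[
\Tw(\DGInj(R))\cong\Ind(\Db(R)).
\]
\item For $R$ right noetherian,
\[
\Tw(\DGProj(R))\cong\Ind\bigl(\Db(R^\op)^\op\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We verify the hypotheses of Proposition \ref{prop:criterion}.

(1) Take $\bA=\DGInj(\cA)$ and $E(M)=\cA(M,-)|_{\bA}$ for $M\in\cA^+$. Then
\[
H^nE(M)(J)=\Hom(H^{-n}(M),H^0(J)).
\]
For $C\in\cC$, this formula shows that $\cA(C,M)\to\RHom_{\bA}(E(M),E(C))$ is a morphism of left bounded functors of $M$. It is invertible on derived injectives by the Yoneda lemma. So $E$ is fully faithful on $\cC$ by Lemma \ref{lem:test}.

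Condition (1) follows by iterating \eqref{eq:cosyz} and applying Lemma \ref{lem:resolve}. Condition (2) holds because coproducts of injectives in the heart are injective, and $\Hom(C,-)$ preserves coproducts for noetherian $C$. For (3), let $I$ be a complex of injectives with $\Hom(C,I)$ acyclic for all noetherian $C$. Then $I$ is acyclic, and $\operatorname{Ext}^1(C,Z^nI)=H^{n+1}\Hom(C,I)=0$. By Baer's criterion the cycles $Z^nI$ are injective, so $I$ is contractible.

(2) Take $\bA=\DGProj(R)$ and $E(Y)=Y\otimes_R-$ for $Y\in\D(R^\op)$. This functor preserves coproducts and $E(R)\cong\bA(R,-)$. The morphism $\RHom_{R^\op}(Y,Y')\to\RHom_{\bA}(E(Y),E(Y'))$ is thus invertible for $Y=R$, and hence for all $Y$.

Every $Y\in\Df^{\leq0}(R^\op)$ fits in a triangle $Y_1\to R^m\to Y$ with $Y_1\in\Df^{\leq0}(R^\op)$. So Lemma \ref{lem:resolve} gives (1). For a right $A$-module $N$ we have $E(N)(P)=N\otimes_AH^0(P)$, which gives (2). For (3), let $Q$ be a complex of projective $A$-modules with $N\otimes_AQ$ acyclic for all finitely generated $N$. Then $Q$ is acyclic with flat cycles. Such a complex of projectives is contractible \cite[Remark 2.15 and Theorem 8.6]{Nee}.
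\end{proof}

\begin{example}
Let $\cA$ be the dg-category of quasi-coherent complexes on a noetherian derived scheme $Z$. It has enough derived injectives by Brown representability. Let $J$ be a coproduct of derived injectives, and let $J\to J'$ be the morphism to the derived injective attached to $H^0(J)$. For a coherent sheaf $C$, the functor $\cA(C,-)$ preserves coproducts in $\cA^{\geq0}$, so it inverts this morphism. The cone is bounded below, hence zero. Theorem \ref{thm:compact} therefore identifies $\Tw(\DGInj(\cA))$ with $\operatorname{IndCoh}(Z)$.
\end{example}

\begin{corollary}\label{cor:formal}
A dualizing $R$-$S$-bimodule induces a quasi-equivalence
\[
\Tw(\DGProj(S))\cong\Tw(\DGInj(R)).
\]
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:bidual} with Theorem \ref{thm:compact}.
\end{proof}

Together with Lurie's existence theorem \cite[\S4]{DAG}, this proves \eqref{eq:goal} for every commutative noetherian $R$ such that $H^0(R)$ has a dualizing complex. We now turn to the general case.

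\section{The Hochschild pairing}\label{sec:pairing}

In this section $R$ is noetherian on both sides, and $A=H^0(R)$.

\subsection{The duality functor}
For $X\in\D^+(R)$ and $Y\in\D^+(R^\op)$, put
\[
B(X,Y)=B_R(X,Y)=\RHom_{R^e}(R,X\otimes Y).
\]
This is left bounded in each variable:
\begin{equation}\label{eq:bound}
B(\D^{\geq a},\D^{\geq b})\subseteq\D^{\geq a+b-d}.
\end{equation}

\begin{definition}
The functor $X\mapsto B(X,-)$ from $\Db(R)$ to $\Ind(\Db(R^\op)^\op)$ extends uniquely to a coproduct preserving functor on $\Ind(\Db(R))$. Using Theorem \ref{thm:compact}, we view the extension as
\[
\Phi_R\colon\Tw(\DGInj(R))\to\Tw(\DGProj(R)).
\]
We call $B$ \emph{perfect} if there are inverse anti-equivalences $\DD\colon\Db(R)\to\Db(R^\op)$ and $\DD'\colon\Db(R^\op)\to\Db(R)$ such that
\begin{equation}\label{eq:perfect}
B(X,Y)\cong\RHom_{R^\op}(\DD X,Y)\cong\RHom_R(\DD'Y,X)
\end{equation}
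naturally in $X\in\Db(R)$ and $Y\in\Db(R^\op)$. Here the second isomorphism is induced by $\DD'$.
\end{definition}

A coproduct preserving exact functor between compactly generated categories is an equivalence exactly when it restricts to an equivalence on compact objects. Hence \emph{$\Phi_R$ is a quasi-equivalence if and only if $B_R$ is perfect}.

\subsection{Rigidity}
If $D$ is an $R$-bimodule, then $B(D,D)$ is formed using the outer actions on $D\otimes D$, and the inner actions make it a bimodule. Following \cite{VdB}, a dualizing bimodule $D$ is \emph{rigid} if $D\cong B(D,D)$ in $\D(R^e)$.

\begin{proposition}\label{prop:rigid}
The pairing $B_R$ is perfect if and only if $R$ has a rigid dualizing bimodule $D$. In that case $\DD\cong\RHom_R(-,D)$.
\end{proposition}
\begin{proof}
Let $D$ be rigid and dualizing. By Lemma \ref{lem:bidual}, we can write $X=\RHom_{R^\op}(Y_0,D)$ and $Y=\RHom_R(X_0,D)$ with $X_0$ and $Y_0$ in $\Db$. Applying \eqref{eq:eval} twice gives $X\otimes Y\cong\RHom_{R^e}(X_0\otimes Y_0,D\otimes D)$, formed with the inner actions. These commute with the outer ones, so
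\begin{align*}
B(X,Y)&\cong\RHom_{R^e}(X_0\otimes Y_0,B(D,D))\\
&\cong\RHom_{R^e}(X_0\otimes Y_0,D)\cong\RHom_{R^\op}(Y_0,Y).
\end{align*}
Since $Y_0\cong\RHom_R(X,D)$, the pairing is perfect. Conversely, assume \eqref{eq:perfect}.

\emph{Step 1: bounds.} Choose $a$ such that $\DD A$ and $\DD'A$ lie in $\D^{\geq a}$. If $Y\in\Db(R^\op)$ lies in $\D^{\leq0}$, then
\[
\RHom_R(A,\DD'Y)\cong\RHom_{R^\op}(Y,\DD A)\in\D^{\geq a},
\]
so $\DD'Y\in\D^{\geq a}$ by \eqref{eq:inf}. Next, if $X$ and $Y$ are in the hearts, then $\RHom_R(\DD'Y,X)\in\D^{\geq-d}$ by \eqref{eq:bound}. Taking for $X$ the top cohomology of $\DD'Y$ gives $\DD'Y\in\D^{\leq d}$. The same bounds hold for $\DD$.

\emph{Step 2: the bimodule.} Let $R_n=\tau_{\geq-n}R$, and apply $\DD'$ to it as a right module. The left action on $R_n$ makes $D_n=\DD'R_n$ a bimodule. Put $D=\hocolim_nD_n$. The cone of $D_n\to D_{n+1}$ is $\DD'(H^{-n-1}(R)[n+1])\in\D^{\geq a+n+1}$. So the sequence stabilizes in each cohomological degree. It follows that $D\in\D^{\geq a}$ and that each $H^i(D)$ is finitely generated on the left.

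For any bounded below left or right module $Z$,
\begin{equation}\label{eq:approx}
\operatorname{cone}\bigl(\RHom(R_n,Z)\to Z\bigr)\cong\RHom(\tau_{<-n}R,Z)\in\D^{>n+\inf Z}.
\end{equation}
Thus, for $X\in\Db(R)$, we have natural isomorphisms of right modules
\[
\RHom_R(X,D)\cong\hocolim_n\RHom_R(X,\DD'R_n)\cong\hocolim_n\RHom_{R^\op}(R_n,\DD X)\cong\DD X .
\]
Apply \eqref{eq:approx} to the left module $D$. For $n\gg0$ we get $H^i(D)\cong H^i(\DD R_n)$ as right $A$-modules. So $H^i(D)$ is also finitely generated on the right.

\emph{Step 3: $D$ is dualizing.} For $X$ and $Y$ in $\Db$ we have
\[
\RHom_R(X,\RHom_{R^\op}(Y,D))\cong\RHom_{R^\op}(Y,\DD X)\cong\RHom_R(X,\DD'Y).
\]
The identity of $\DD'Y$ gives a morphism $\DD'Y\to\RHom_{R^\op}(Y,D)$ which $\RHom_R(A,-)$ inverts. It is invertible by \eqref{eq:inf}. Step 1 now gives condition (2) of Definition \ref{def:dualizing} on both sides. One functor of the adjoint pair in Lemma \ref{lem:bidual} is the equivalence $\DD$, so condition (3) holds too.

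\emph{Step 4: $D$ is rigid.} By \eqref{eq:perfect}, $B(\DD'Y,Y')\cong\RHom_{R^\op}(Y,Y')$ naturally in $Y,Y'\in\Db(R^\op)$. Evaluating on bimodules gives compatible isomorphisms of bimodules
\[
B(D_n,\tau_{\leq n}D)\cong\RHom_{R^\op}(R_n,\tau_{\leq n}D).
\]
The homotopy colimit of the left side is $B(D,D)$ by \eqref{eq:bound}. That of the right side is $D$ by \eqref{eq:approx}.
\end{proof}

\subsection{Dual pairs}
To change the algebra, we need a form of perfectness which can be checked one object at a time.

\begin{definition}
We call $B$ \emph{continuous} if $B(X,-)$ and $B(-,Y)$ are continuous for all $X\in\Db(R)$ and $Y\in\Db(R^\op)$. We call it \emph{strongly perfect} if it is perfect and continuous.

For such $X$ and $Y$, a class $c\in H^0B(X,Y)$ induces morphisms
\[
c_l\colon\RHom_R(X,-)\to B(-,Y),\qquad c_r\colon\RHom_{R^\op}(Y,-)\to B(X,-)
\]
of functors on $\D^+(R)$ and $\D^+(R^\op)$ respectively. We call $c$ \emph{left universal} if $c_l$ is invertible, and \emph{right universal} if $c_r$ is. If both hold, $(X,Y,c)$ is a \emph{dual pair}.
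\end{definition}

\begin{lemma}\label{lem:pairs}
The following are equivalent:
\begin{enumerate}
\item $B$ is strongly perfect;
\item the objects $X$ and $Y$ occurring in dual pairs generate $\Db(R)$ and $\Db(R^\op)$, respectively, as thick subcategories.
\end{enumerate}
In that case every $X$ and every $Y$ occurs in a dual pair, and a class is left universal if and only if it is right universal.
\end{lemma}
\begin{proof}
Suppose that $B(X,Y)\cong\RHom_R(\DD'Y,X)$ on $\Db$, for some contravariant functor $\DD'$. Let $c^Y\in H^0B(\DD'Y,Y)$ correspond to the identity. Then $c^Y_l$ is invertible on $\Db(R)$. On $Y'\in\Db(R^\op)$, the morphism $c_r^Y$ is the map
\begin{equation}\label{eq:ff}
\RHom_{R^\op}(Y,Y')\to\RHom_R(\DD'Y',\DD'Y)
\end{equation}
induced by $\DD'$.

Assume (1). Then \eqref{eq:ff} is invertible, so $(\DD'Y,Y,c^Y)$ is a dual pair by Lemma \ref{lem:test}(2). Every $X$ is of the form $\DD'Y$. By the Yoneda lemma, any left universal class for $Y$ is isomorphic to $c^Y$, so it is right universal. The converse is symmetric.

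Assume (2). The objects $Y$ for which $B(-,Y)$ is corepresented on $\D^+(R)$ by an object of $\Db(R)$ form a thick subcategory. So all $Y$ have this property. Hence $B(-,Y)$ is continuous and a functor $\DD'$ as above exists. By symmetry, $B(X,-)$ is continuous as well. The objects $Y$ for which \eqref{eq:ff} is invertible for all $Y'$ also form a thick subcategory, containing those which occur in dual pairs. So $\DD'$ is fully faithful. Its image is thick and contains every $X$ occurring in a dual pair. Therefore $\DD'$ is an anti-equivalence.
\end{proof}

\section{Grothendieck duality}\label{sec:duality}

\subsection{Finite morphisms}
Let $R$ be noetherian. A morphism $u\colon R\to S$ is \emph{finite} if each $H^i(S)$ is finitely generated over $A=H^0(R)$ on both sides. Then $S$ is noetherian, and restriction $u_*$ preserves $\Db$. We call $u$ \emph{generating} if, in addition, $u_*\Db(S)$ generates $\Db(R)$ as a thick subcategory, and likewise for right modules. For instance, $R\to H^0(R)$ is finite and generating, since a bounded module is a finite extension of shifts of its cohomologies.

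Fix a finite $u$, and put $A'=H^0(S)$ and $u^!=\RHom_R(S,-)$. If $J$ is derived injective over $R$, adjunction shows that $u^!J$ is derived injective over $S$, with $H^0(u^!J)=\Hom_A(A',H^0(J))$. Every $A'$-module embeds in $\Hom_A(A',I)$ for some injective $A$-module $I$. Hence \emph{every derived injective over $S$ is a summand of some $u^!J$}.

Restriction in Hochschild cohomology gives a natural morphism
\[
\operatorname{res}\colon B_S(X,Y)\to B_R(u_*X,u_*Y).
\]

\begin{lemma}\label{lem:res}
For $X'\in\D^+(R)$ and $Y\in\D^+(S^\op)$, restriction followed by the counit $u_*u^!X'\to X'$ is an isomorphism
\begin{equation}\label{eq:adj}
B_S(u^!X',Y)\xrightarrow{\ \sim\ }B_R(X',u_*Y).
\end{equation}
For $X\in\Db(S)$ and $Y\in\Db(S^\op)$, a class $c\in H^0B_S(X,Y)$ is left universal if and only if $\operatorname{res}(c)$ is. The same holds for right universality.
\end{lemma}
\begin{proof}
The left $R$-module $S$ is pseudo-coherent. By \eqref{eq:eval}, followed by the adjunctions for coinduction on the left and induction on the right,
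\begin{align*}
B_S(u^!X',Y)&\cong\RHom_{S^e}(S,\RHom_R(S,X'\otimes Y))\\
&\cong\RHom_{R\otimes S^\op}(S,X'\otimes Y)\cong\RHom_{R^e}(R,X'\otimes Y).
\end{align*}
The second map is evaluation at $1\in S$ and the third is restriction along $u$. So the composite is the stated morphism.

By naturality of $\operatorname{res}$, the isomorphism \eqref{eq:adj} and the adjunction $u_*\dashv u^!$ identify $c_l$ at $u^!X'$ with $\operatorname{res}(c)_l$ at $X'$. Thus $\operatorname{res}(c)$ is left universal if $c$ is. Conversely, suppose that $\operatorname{res}(c)$ is left universal. Then $c_l$ is invertible on each $u^!J$, hence on every derived injective over $S$. It is invertible by Lemma \ref{lem:test}(1). The claim about right universality is symmetric.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $u\colon R\to S$ be a finite morphism of noetherian dg-algebras. If $B_R$ is strongly perfect, so is $B_S$. The converse holds if $u$ is generating.
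\end{theorem}
\begin{proof}
By Lemma \ref{lem:res}, dual pairs over $S$ restrict to dual pairs over $R$. So the converse follows from Lemma \ref{lem:pairs}.

Now let $B_R$ be strongly perfect. Take $Y\in\Db(S^\op)$ and put $F=B_S(-,Y)$. By \eqref{eq:adj} and Lemma \ref{lem:pairs}, we have $F\circ u^!\cong\RHom_R(Z,-)$ for some $Z\in\Db(R)$. View $H^nF$, restricted to derived injectives, as an additive functor $G_n$ on injective $A'$-modules. Then
\[
G_n(\Hom_A(A',I))\cong\Hom_A(H^{-n}(Z),I)
\]
naturally in the injective $A$-module $I$. So $G_n$ preserves products of modules of the form $\Hom_A(A',I)$. Passing to summands, it preserves all products of injectives.

Extend $G_n$ to a left exact functor on all $A'$-modules, using injective copresentations. The extension preserves products. By Watts' theorem \cite{Wat}, such a functor is of the form $\Hom_{A'}(N_n,-)$. The last display now reads $\Hom_A(N_n,I)\cong\Hom_A(H^{-n}(Z),I)$, naturally in injective $I$. Hence $N_n\cong H^{-n}(Z)$ over $A$. In particular, the $N_n$ are finitely generated and almost all zero.

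Lemma \ref{lem:corep} now provides $X\in\Db(S)$ and a left universal class $c\in H^0B_S(X,Y)$. Its restriction is left universal by Lemma \ref{lem:res}, hence right universal by Lemma \ref{lem:pairs}. Using Lemma \ref{lem:res} again, $c$ is right universal. So every $Y$ occurs in a dual pair over $S$. By symmetry, so does every $X$, and Lemma \ref{lem:pairs} concludes the proof.
\end{proof}

\subsection{Reduction to the zeroth cohomology}
\begin{theorem}\label{thm:main}
Let $R$ be a noetherian dg-algebra such that $A=H^0(R)$ is pseudo-coherent over $A^e$. The following are equivalent:
\begin{enumerate}
\item $\Phi_R\colon\Tw(\DGInj(R))\to\Tw(\DGProj(R))$ is a quasi-equivalence;
\item $R$ has a rigid dualizing bimodule;
\item $A$ has a rigid dualizing complex.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:rigid}, (1) and (2) both say that $B_R$ is perfect, and (3) says that $B_A$ is perfect. The morphism $u\colon R\to A$ is finite and generating. By Theorem \ref{thm:finite}, it therefore suffices to show that both pairings are continuous.

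For $B_A$, this follows from the pseudo-coherence of $A$ over $A^e$. The functor $u^!$ is continuous and preserves $\D^{\geq0}$. By \eqref{eq:adj}, $B_R(-,u_*Y)$ is then continuous for all $Y\in\Db(A^\op)$. As $u$ is generating, $B_R(-,Y')$ is continuous for all $Y'\in\Db(R^\op)$. The other variable is symmetric.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $R$ be a noetherian dg-algebra. Suppose that there is a finite morphism $P\to H^0(R)$, where either
\begin{enumerate}
\item $P$ is a commutative $\bk$-algebra essentially of finite type, or
\item $\bk$ is a field, and $P$ is an algebra with a rigid dualizing complex such that $P$ and $P^e$ are noetherian.
\end{enumerate}
Then $R$ and $H^0(R)$ have rigid dualizing bimodules, and $\Phi_R$ is a quasi-equivalence.
\end{corollary}
\begin{proof}
In case (1) we may assume that $P$ is a localization of $\bk[x_1,\dots,x_n]$. The Koszul complex on the elements $x_i\otimes1-1\otimes x_i$ resolves $P$ over $P^e$, and gives $B_P(P,P)\cong P[-n]$. Since $P$ has finite global dimension, $P[n]$ is a rigid dualizing complex.

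In both cases, then, $P$ is pseudo-coherent over $P^e$ and has a rigid dualizing complex. So $B_P$ is strongly perfect. Apply Theorem \ref{thm:finite} first to $P\to H^0(R)$ and then to $R\to H^0(R)$, and conclude by Proposition \ref{prop:rigid}.
\end{proof}

The image of $P$ need not be central, and $P\to H^0(R)$ need not lift to $R$.

\begin{example}
Take $\bk=\mathbb Z$. Then \eqref{eq:goal} holds for every noetherian dg-ring whose $H^0$ is a finitely generated commutative ring. The $H^i(R)$ may be arbitrary bimodules that are finite on both sides, and infinitely many of them may be nonzero.
\end{example}

\begin{example}
Let $\bk$ be a field. Case (2) applies to Weyl algebras and to enveloping algebras of finite-dimensional Lie algebras \cite{VdB,Yek}. It also applies to group algebras of polycyclic-by-finite groups \cite{BZ}. For instance, let $T$ be a connected space with polycyclic-by-finite fundamental group and finitely generated higher homotopy groups. The chain algebra $R=C_{-*}(\Omega T;\bk)$ has $H^0(R)=\bk[\pi_1T]$, and each $H^i(R)$ is free of finite rank on either side. So $R$ has a rigid dualizing bimodule and satisfies \eqref{eq:goal}.
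\end{example}

\appendix

\section{A noetherian dg-algebra without duality}\label{app}

For commutative $R$, any dualizing complex over $H^0(R)$ gives \eqref{eq:goal}. We show that this fails for associative dg-algebras. The example uses asymmetric extensions of division rings, the classical source of artinian rings without self-duality.

By Schofield's theorem \cite{Sch}, there are division rings $L\subset K$ such that $K$ has dimension $2$ as a left $L$-space and dimension $3$ as a right $L$-space. Let $\bk$ be the prime field and $M=K\otimes_LK$. Let $R=K\oplus M[1]$ be the trivial square-zero extension, with zero differential. Then $R$ is noetherian, and $H^0(R)=K$ is a dualizing complex over itself.

\begin{proposition}\label{prop:counter}
For this $R$, the triangulated categories $H^0(\Tw(\DGInj(R)))$ and $H^0(\Tw(\DGProj(R)))$ are not equivalent.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:compact}, an equivalence would restrict to an exact anti-equivalence from $H^0(\Db(R))$ to $H^0(\Db(R^\op))$. Let $G$ be the image of $K$. It has no negative self-extensions, and its endomorphism ring is a division ring.

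Let $a\leq b$ be the extreme degrees of the cohomology of $G$, and choose a nonzero $K$-linear map $H^b(G)\to H^a(G)$. The composite
\[
G\to H^b(G)[-b]\to H^a(G)[-b]\to G[a-b]
\]
is nonzero on $H^b$. Hence $a=b$, and $G$ is a shift of $K$.

The triangle $M[1]\to R\to K$ gives
\begin{align*}
\operatorname{Ext}^2_R(K,K)&\cong\Hom_K(M,K),\\
\operatorname{Ext}^2_{R^\op}(K,K)&\cong\Hom_{K^\op}(M,K)\cong\Hom_{L^\op}(K,K).
\end{align*}
Since $M$ has left dimension $2$, the first space has dimension $2$ for the action of $\operatorname{End}(K)$ by postcomposition. On the second space, precomposition acts through left multiplication on the source $K$. The target $K$ is isomorphic to $L^3$ as a right $L$-space. So, for this action, the second space is a sum of three nonzero subspaces and has dimension at least $3$. An anti-equivalence exchanges postcomposition and precomposition, which gives a contradiction.
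\end{proof}

\end{document}
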